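\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}\newcommand{\bZ}{\mathbf Z}
\newcommand{\cP}{\mathcal P}\newcommand{\cI}{\mathcal I}\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}
\newcommand{\ent}{\mathrm{Ent}}\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ga}{\alpha}\newcommand{\gb}{\beta}\newcommand{\gd}{\delta}\newcommand{\gep}{\varepsilon}

\title{Spontaneous breaking of scale invariance for heavy-tail directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
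We consider directed polymers in dimension $1+d$ whose environment has a tail exponent $\ga>d+1$. In this range the energy--entropy variational problem diverges, and a recentered version of it is the natural candidate for the scaling limit. We prove that in high dimension there is no such limit. For $\ga=\frac d2+\frac{d+2}{2\chi}$, with $\chi\in(1/2,1)$ and $d$ large, the regularized point-to-point problem of length $t$ has fluctuations of the Flory order $t^\chi$, but no centering and scaling makes it converge to a non-degenerate law. The second term of its mean oscillates in $\log t$ with a period close to $\log 2$, although the environment is a homogeneous Poisson process with Pareto weights. We deduce the same absence of a limit law for the lattice polymer, in a window of weak couplings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: polymers and their scaling limits}

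\subsection{General setting}
Let $S$ be the simple random walk on $\mathbb Z^d$, with law $\bP$, and let $(\omega_{i,x})$ be i.i.d.\ non-negative weights, with law $\P$. For even $n$, the point-to-point partition function of the directed polymer is
\begin{equation}\label{Z}
\bZ_{n,\gb}=\bE\Big[\exp\Big(\gb\sum_{i=1}^{n-1}\omega_{i,S_i}\Big)\,\Big|\,S_n=0\Big].
\end{equation}
Two things are usually expected of $\log\bZ_{n,\gb}$. Its fluctuations should be of the order of a power of $n$, and once centered and divided by this power it should converge in law. The second property expresses that the model is asymptotically scale invariant. We show that it can fail when the first one holds.

\subsection{Heavy-tail environments}
Suppose that $\P(\omega>x)\approx x^{-\ga}$. The case $d=1$, $\ga<2$ is well understood, thanks to Hambly and Martin \cite{HM}, Auffinger and Louidor \cite{AL}, Dey and Zygouras \cite{DZ}, and Berger and Torri \cite{BT,BT2}. At intermediate couplings $\gb=\gb_n$ and for $\ga\in(1/2,2)$, the limit is a variational problem in which a path collects the weights of a Poisson process and pays its entropy. According to \cite[\S2.5.4]{BT}, this picture should extend to $d/2<\ga<d+1$.

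For larger $\ga$ the small weights make the variational problem infinite. The large weights should still govern the fluctuations, with exponents given by a Flory argument \cite{BBP,GLBR}. Berger and Torri \cite[\S2.5.2]{BT} single out the main problem in this range, which they state for $d=1$: make sense of a recentered variational problem, and prove that the recentered free energy converges to it. Recent work at and near the threshold $\ga=d+1$ concerns the first order of growth, see \cite{GGN,BSV}. In related models, mostly Gaussian, shear invariance and concentration give the order of the fluctuations \cite{DEHP,DEP,OPW}.

We answer the point-to-point version of this problem in high dimension, and the answer is negative. The model selects a sequence of preferred lengths, each about twice the previous one, and keeps them at all scales.

Log-periodic behavior is classical when a hierarchy is built into a model \cite{So,HJT}. The closest precedent without a built-in ratio is the random fragmentation of Dean and Majumdar \cite{DM}, analyzed by Janson and Neininger \cite{JN}, where complex roots of a linear recursion take over beyond a critical parameter; see also \cite{Lu}. We do not know of an earlier example among polymers or passage times in a homogeneous i.i.d.\ environment.

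\section{Main results: absence of a scaling limit in high dimension}

\subsection{First definitions}
We parametrize the tail exponent by the Flory exponent $\chi\in(1/2,1)$:
\[
p=\frac{d+2}{2\chi},\qquad \ga=p+\frac d2,\qquad\text{so that}\quad \chi=\frac{d+2}{2\ga-d},\quad d+1<\ga<\frac{3d}2+2 .
\]
Let $\cP$ be a Poisson process of points $(t,x,w)\in\R\times\R^d\times(1,\infty)$ with intensity $dt\,dx\,\nu(dw)$, where $\nu(dw)=\kappa\ga w^{-\ga-1}dw$. Let $z,z'\in\R\times\R^d$. A \emph{path} from $z$ to $z'$ is a finite set $\Delta=\{(t_i,x_i,w_i)\}_{i=1}^k\subset\cP$ with $t_0<t_1<\dots<t_{k+1}$, where $(t_0,x_0)=z$ and $(t_{k+1},x_{k+1})=z'$. We set
\begin{equation}\label{L}
\ent(\Delta)=\sum_{i=1}^{k+1}\frac{|x_i-x_{i-1}|^2}{2(t_i-t_{i-1})},\qquad
L(z,z')=\sup_\Delta\Big\{\sum_{i=1}^k(w_i-1)-\ent(\Delta)\Big\},
\end{equation}
and $L_t=L((0,0),(t,0))$, $F(t)=\E L_t$, $X_t=L_t-F(t)$. A change of $\kappa$ amounts to a linear change of $t$. It is convenient to take
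\[
\gep=p^{-1/\chi},\qquad \kappa=\frac{\Gamma(\ga)}{\gep\,(2\pi)^{d/2}\,\Gamma(p)} .
\]

\subsection{Main results I: the variational problem}
Throughout, $\chi$ ranges over a fixed compact subset of $(1/2,1)$. The lower bounds on $d$ depend on this subset.

\begin{theorem}\label{thm1}
For all large $d$, the following hold.

\textup{(i)} There is a constant $\mu$ such that $F(t)=\mu t+O(t^\chi)$, and $\E|X_t|\asymp t^\chi$, as $t\to\infty$.

\textup{(ii)} There are no $a_t>0$, $b_t\in\R$ such that $(L_t-b_t)/a_t$ converges in law to a non-degenerate limit. This remains true along any sequence $t_n\to\infty$ with $t_{n+1}/t_n\to1$.
\end{theorem}

Consider now a Poisson process on $[0,1]\times\R^d\times(0,\infty)$ with intensity $\ga w^{-\ga-1}dt\,dx\,dw$. Let $\cT(\eta)$ be the supremum of $\sum_i(w_i-\eta)-\ent(\Delta)$ over paths from $(0,0)$ to $(1,0)$. This is the point-to-point, $d$-dimensional form of the problem $\widetilde\cT_\gb$ of \cite{BT}, and $\eta\downarrow0$ removes the cutoff on the small weights. By scaling, $\cT(\eta)$ has the law of $\eta L_t$ with $t^\chi=\kappa^{-1/p}/\eta$. Theorem \ref{thm1} and its proof give the following.

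\begin{corollary}
For all large $d$, the family $(\cT(\eta)-\E\cT(\eta))_{\eta\le1}$ is tight and its limit points as $\eta\downarrow0$ are non-degenerate. For no function $b$ does $\cT(\eta)-b(\eta)$ converge in law.
\end{corollary}

The next theorem describes what replaces scale invariance. Let $A=4^{-\chi}/(2^{1-\chi}-1)$.

\begin{theorem}\label{thm2}
There is a constant $c>0$ with the following property. For every $\eta>0$ and all large $d$, there is a sequence $t_k\to\infty$ with $|t_{k+1}/t_k-2|\le\eta$ such that, for all $k$ and all $t\ge t_1$,
\[
\Big|\frac{\mu t_k-F(t_k)}{t_k^\chi}-A\Big|\le\eta,\qquad
\frac{\mu t-F(t)}{t^\chi}\ge A-\eta+c\,\min_j\Big|1-\frac{t_j}t\Big|^\chi .
\]
\end{theorem}

\subsection{Main results II: the lattice polymer}
Let $\P(\omega>x)=x^{-\ga}$ for $x\ge1$. As in \cite{BT}, define the transversal scale $h_n$ by $\gb_n(nh_n^d)^{1/\ga}=h_n^2/n$. The corresponding energy scale is $E_n=h_n^2/n=(\gb_n^\ga n^{1+d/2})^{1/p}$.

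\begin{theorem}\label{thm3}
Let $d$ be large and suppose that $\log n\ll E_n\le(\log n)^2$. Then, for a suitable $b_n$, the sequence $(\log\bZ_{n,\gb_n}-b_n)/E_n$ is tight, with non-degenerate limit points. If moreover $\gb_{n+2}/\gb_n\to1$, then no centering and scaling of $\log\bZ_{n,\gb_n}$ converges in law to a non-degenerate limit.
\end{theorem}

One may take $\gb_n=n^{-(d+2)/2\ga}(\log n)^b$ with $p/\ga<b\le2p/\ga$. These couplings satisfy $\sqrt{n\log n}\ll h_n\ll n$. This is Regime 2 of \cite{BT}, in which convergence holds for $d=1$ and $1/2<\ga<2$.

\subsection{Some comments and perspectives}

\subsubsection{Heuristics}
Force a path of length $t$ through a point $(a,x,w)$, and put $u=a(t-a)/t$. The entropy cost is $|x|^2/2u$. For $Y\ge1$, the mean number of points per unit time with $w-|x|^2/2u>Y$ is
\begin{equation}\label{sigma}
\sigma_a(Y):=\kappa\int_{\R^d}\Big(Y+\frac{|x|^2}{2u}\Big)^{-\ga}dx=\frac1{\gep u}\Big(\frac{u^\chi}Y\Big)^p .
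\end{equation}
For large $p$ the best gain is thus almost exactly $u^\chi$, which suggests
\[
F(t)\approx\max_a\big\{F(a)+F(t-a)-1+u^\chi\big\}.
\]
This recursion has the scale invariant solution $1+\mu t-At^\chi$, for which the best split is $a=t/2$. That solution is unstable: a perturbation $tP(\log_2t)$ with $P$ of period $1$ is preserved by halving, and it dominates $t^\chi$.

For fixed $d$, however, the recursion has an error at each of infinitely many scales. Errors of size $o(t^\chi)$ could slowly erase the oscillation. We must control them at the order $t^\chi/d$, and then use the entropy of the splitting time to show that the preferred lengths cannot spread.

\subsubsection{What remains open}
Our lower bound on $d$ is not explicit, and the case $d=1$ is not covered. Theorem \ref{thm1} does show that a proof of convergence for $d=1$ cannot be insensitive to the dimension. We do not prove that the law of $X_t/t^\chi$ approaches an exactly periodic orbit. We also leave open the free endpoint, the range $\chi\le1/2$, and the lattice polymer with $E_n$ a power of $n$.

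\subsection{Organization of the rest of the paper}
$\ast$ Section \ref{s3} proves concentration for the problem with truncated weights, uniformly in $d$ and up to the sharp exponential rate.

$\ast$ Section \ref{s4} turns the heuristic recursion into inequalities (Proposition \ref{rec}).

$\ast$ Section \ref{s5} is deterministic. It shows that these inequalities force the oscillation to persist.

$\ast$ Section \ref{s6} proves Theorems \ref{thm1} and \ref{thm2}, and Section \ref{s7} proves Theorem \ref{thm3}.

In Sections \ref{s3}--\ref{s6}, $d$ is large and the constants $c,C,K,\dots$ do not depend on $d$ or $t$. The symbols $o(1)$ and $o(\ga)$ refer to $d\to\infty$, uniformly in $t$. Note that $d/2\le\ga\le2p\le Cd$ and $1/\gep\le p^2$.

\section{Concentration for the truncated problem}\label{s3}

Let $L^V$ be defined as in \eqref{L} with only the points such that $w\le V$. Put $F^V(t)=\E L^V_t$ and $\tau_V=tV^{-1/\chi}$. For $V\le1$ we have $L_t^V=0$. Let $L^{V*}$ be defined with all the points, the reward $w-1$ being replaced by $12V$ when $w>V$. Then $L^{12V}\le L^{V*}$.

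We use three elementary facts about $L$ and $L^V$. They are superadditive along intermediate points. They are independent over disjoint time intervals. Finally, the shears $(t,x)\mapsto(t,x+vt)$ preserve the law of $\cP$, so $L((s,x),(s+t,y))+|y-x|^2/2t$ has the law of $L_t$, and likewise for $L^V$.

\subsection{Exponential moments}

\begin{proposition}\label{conc}
Let $1/2\le\theta\le1-\ga^{-1/4}$. For all $t,V>0$ and $|\gb|\le\theta\ga/V$,
\begin{align}
\log\E\exp\big(\gb(L^V_t-F^V(t))\big)&\le C(1-\theta)^{-3}(1+\tau_V),\label{c1}\\
\log\E\exp\big(\tfrac{\ga}{2V}(L^{V*}_t-F^V(t))\big)&\le C\ga(1+\tau_V).\label{c2}
\end{align}
\end{proposition}

\begin{proof}
Say that a level $U$ is \emph{good} if $\log\E\exp(\pm\frac\ga{2U}(L_t^U-F^U(t)))\le\ga(1+\tau_U)$ for all $t$. Levels $U\le1$ are good.

\smallskip
\emph{Step 1: \eqref{c2} holds at a good level $U$.} Put $\gb=\ga/2U$ and $\tau=\tau_U$. Bound $e^{\gb L^{U*}_t}$ by a sum over the $k$ points of the path with $w>U$. These points have intensity at most $\kappa U^{-\ga}$ and are independent of $L^U$. They cut $[0,t]$ into gaps $a_0,\dots,a_k$, and $\sum F^U(a_i)\le F^U(t)$. Integration over their positions gives
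\[
\int e^{-\gb\ent}dx_1\cdots dx_k=(2\pi/\gb)^{kd/2}(a_0\cdots a_k/t)^{d/2}\le(2\pi t/\gb k)^{kd/2}.
\]
Since $\Gamma(\ga)/\Gamma(p)\le\ga^{d/2}$, we have $\kappa U^{-\ga}(2\pi/\gb)^{d/2}t^{1+d/2}\le\gep^{-1}2^{d/2}\tau^{1+d/2}$. Hence
\[
\E e^{\gb(L^{U*}_t-F^U(t))}\le e^{\ga(1+\tau)}\sum_{k\ge0}\Big(\frac{C\tau}k\Big)^{kd/2}\frac{\tau^k}{k!}\le e^{C\ga(1+\tau)},
\]
where we used $(x/k)^k\le e^x$. The same sum with $U=1$ shows that $L_t^V$ has all exponential moments.

\smallskip
\emph{Step 2: the pivotal weights.} Fix $V>1$ and suppose that all levels $U=2^j<V$, $j\ge0$, are good. Sums over $U$ run over these levels. Let $f=L^V_t$, and let $Q$ be the sum of $w^2$ over the points whose removal decreases $f$.

If a path $\Delta$ for $L^V_t$ has value at least $f-\gd$, then
\[
\sum_{\Delta,\ w>U}(12U-w)\le L^{U*}_t-L^U_t+\gd .
\]
Multiply by $U$ and sum. For $w>1$ we have $\sum_{U<w}U(12U-w)\ge3w^2-2w^2$. Any finite set of pivotal points lies in $\Delta$ when $\gd$ is small. Therefore $Q\le\sum_UU(L_t^{U*}-L_t^U)$.

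By Step 1 and Cauchy--Schwarz, $\log\E\exp(\frac\ga{4U}(L_t^{U*}-L_t^U))\le C\ga(1+\tau_U)$. Apply H\"older's inequality with the weights $U^2/2V^2$, whose sum is less than $1$. As $1/\chi<2$, we get
\begin{equation}\label{Q}
\log\E\exp(\ga Q/8V^2)\le C\ga(1+\tau_V).
\end{equation}

\emph{Step 3: the entropy method.} Let $\Lambda(\gb)=\log\E e^{\gb(f-\E f)}$. Let $\E_\gb$ be the expectation tilted by $e^{\gb f}$; its relative entropy is $\mathcal H=\gb\Lambda'-\Lambda$. Let $D$ be the increase of $f$ when a point $(a,x,w)$ is added. Wu's modified logarithmic Sobolev inequality for Poisson processes \cite{Wu} states that
\[
\mathcal H\le\E_\gb\int\big(\gb De^{\gb D}-e^{\gb D}+1\big)\,da\,dx\,\nu(dw).
\]
Here $D=(w-\gamma)_+$ for $w\le V$, where $\gamma\ge1$ does not depend on $w$. With $s=\log(w/\gamma)$ we have $D\le ws$. So the integrand is at most $\gb^2w^2e^{\gb D}s^2$ if $\gb\ge0$, and at most $\gb^2w^2e^{\gb D}s^2e^{\theta\ga s}$ if $\gb<0$.

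Under the measure $w^2e^{\gb D}\nu(dw)$ on $(\gamma,V]$, normalized, the density of $s$ has logarithmic derivative $2-\ga+\gb w$. So $s$ is dominated by an exponential variable, of rate $(1-\theta)\ga-2$ if $\gb\ge0$ and of rate $\ga-2$ if $\gb<0$. In both cases the factor $s^2$, or $s^2e^{\theta\ga s}$, has mean at most $C(1-\theta)^{-3}\ga^{-2}$. By Mecke's formula \cite[Ch.~4]{LP}, $\E_\gb\int w^2e^{\gb D}\mathbf 1_{D>0}\,da\,dx\,\nu(dw)=\E_\gb Q$. The entropy inequality and \eqref{Q} now give
\[
\mathcal H\le\frac{C\gb^2}{(1-\theta)^3\ga^2}\,\E_\gb Q\le\frac{C}{(1-\theta)^3}\Big(\frac{\gb V}\ga\Big)^2\Big(\frac{\mathcal H}\ga+1+\tau_V\Big).
\]
Since $(1-\theta)^{-3}\le\ga^{3/4}$, the term $\mathcal H$ on the right can be absorbed. Integrating $(\Lambda/\gb)'=\mathcal H/\gb^2$ (Herbst's argument) yields \eqref{c1}. For large $d$, \eqref{c1} with $\theta=1/2$ shows that $V$ is good. By induction, all levels are good.
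\end{proof}

\subsection{The means}
Let $\mu^V=\lim_{t\to\infty}F^V(t)/t$, $\mu=\sup_V\mu^V$, and $f^V(t)=\mu^Vt-F^V(t)\ge0$. Deducing bounds on $f^V$ from concentration is an idea that goes back to Alexander \cite{Al}.

\begin{proposition}\label{mean}
We have $0\le\mu t-F(t)\le Ct^\chi$. If $\tau_V>2$, then $f^V(t)\le CV(\log\tau_V+\tau_V/\ga)$.
\end{proposition}

\begin{proof}
Let $t=s+2m$ with $s,m>0$, and $\gb=\ga/2V$. For $y,y'\in\R^d$ put
\[
M(y,y')=\sup_{x,x'}\Big\{L^V((0,x),(s,x'))-\frac{|x-y|^2}{2m}-\frac{|x'-y'|^2}{2m}\Big\}.
\]
Given the points with times in $(0,s)$, the mean of $L^V((-m,y),(s+m,y'))$ is at least $M(y,y')+2F^V(m)$. By Jensen's inequality and \eqref{c1},
\[
\log\E e^{\gb M(y,y')}\le\gb F^V(t)-2\gb F^V(m)+C(1+\tau_V)-\gb|y-y'|^2/2t .
\]
Let $M_i$ be the copy of $M$ over $((i-1)s,is)$. If a path of length $ks$ is at $x_i$ at time $is$, its value is at most $\sum_{i\le k}M_i(y_{i-1},y_i)+\sum_{i<k}|x_i-y_i|^2/m$, for any $y_i$ with $y_0=y_k=0$. Hence
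\[
(\pi m/\gb)^{(k-1)d/2}e^{\gb L^V_{ks}}\le\int e^{\gb\sum M_i(y_{i-1},y_i)}dy_1\cdots dy_{k-1}.
\]
Take expectations, apply Jensen's inequality and let $k\to\infty$. We find that $\mu^V<\infty$ and
\begin{equation}\label{cut}
f^V(t)\le2f^V(m)+CV\big(\log(t/m)+(1+\tau_V)/\ga\big).
\end{equation}

By \eqref{c2}, $\mu^{2V}-\mu^V\le CV^{1-1/\chi}$, so $\mu-\mu^V\le CV^{1-1/\chi}$ and $\mu\le C$. By monotone convergence $F(t)\le\mu t$. Put $\bar f(t)=\mu t-F^{t^\chi}(t)$. This bounds $\mu t-F(t)$, and it bounds $f^V(t)$ for $V\ge t^\chi$. With $V=t^\chi$ and $m=t/4$, \eqref{cut} gives $\bar f(t)\le2\bar f(t/4)+Ct^\chi$. Since $4^\chi>2$ and $\bar f(t)\le\mu t$, iteration gives $\bar f(t)\le Ct^\chi$. The second claim is \eqref{cut} with $m=V^{1/\chi}$.
\end{proof}

\section{A divide-and-conquer recursion}\label{s4}

We use the two energy scales
\[
g=g(t)=(t/4)^\chi,\qquad T=T(t)=t^\chi/p=(\gep t)^\chi .
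\]
For $0<a<t$ we write $b=t-a$ and $u=ab/t$, so that $u^\chi\le g$. We define $\sigma_a(Y)$ by \eqref{sigma} for all $Y>0$, and
\[
G(a)=1+F(t)-F(a)-F(b)\in[1,1+Ct^\chi],\qquad \Sigma(y)=\int_0^t\sigma_a(G(a)+y)\,da .
\]
As $\sigma_a(Y)$ increases with $u$, for $v>0$ we have
\begin{equation}\label{vol}
\int_{\{u\le v\}}\sigma_a(Y)\,da\le\frac t{\gep v}\Big(\frac{v^\chi}Y\Big)^p .
\end{equation}

\subsection{Step 1: decomposition at the largest weight}
For $V\le\infty$ let
\[
\Xi^V(a,x)=L^V((0,0),(a,x))+L^V((a,x),(t,0))+|x|^2/2u-F(a)-F(b).
\]
This is a sum of independent copies of $L^V_a-F(a)$ and $L^V_b-F(b)$. For $\cA\subset(0,\infty)$ put
\[
N_a(Y,\cA)=\int_\cA\int_{\R^d}\P\big(w-|x|^2/2u+\Xi^w(a,x)>Y\big)\,dx\,\nu(dw).
\]
Applying Mecke's formula to the largest weight of a path, we get, for $W<V\le\infty$,
\begin{equation}\label{top}
\P\big(L_t^V>\max(F(t)+y,L^W_t)\big)\le\int_0^tN_a\big(G(a)+y,(W,V]\big)\,da .
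\end{equation}
From now on $\theta=1-\ga^{-1/4}$, and $\Gamma_p$ is a Gamma variable with parameter $p$.

\begin{lemma}\label{cher}
Fix $\gd>0$ and let $W\ge\gd t^\chi$. For $\cA\subset(W,\infty)$, $Y>0$ and $y\in\R$,
\begin{equation}\label{ch1}
N_a(Y+y,\cA)\le e^{o(\ga)}\sigma_a(Y)\,\E\big[e^{-\theta\ga y/\mathbf w};\ \mathbf w\in\cA\big],\qquad\mathbf w=\theta\ga Y/\Gamma_p .
\end{equation}
Moreover, for $Y\ge-CT$,
\begin{equation}\label{ch2}
N_a(Y,(W,\infty))\le e^{o(\ga)}\sigma_a(\max(Y,W/6)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{c1} and $F^w\le F$, we have $\E e^{\theta\ga\Xi^w/w}\le e^{o(\ga)}$ for $w>W$. Chernoff's bound and integration in $x$ give
\[
N_a(Y+y,\cA)\le e^{o(\ga)}\kappa\ga e^{\theta\ga}\Big(\frac{2\pi u}{\theta\ga}\Big)^{d/2}\int_\cA w^{-p-1}e^{-\theta\ga(Y+y)/w}dw .
\]
This is \eqref{ch1}, because $\Gamma(\ga+1)e^{\theta\ga}(\theta\ga)^{-\ga}=e^{o(\ga)}$. Since $\P(\Gamma_p\le s)\le(es/p)^p$, we have $\P(\mathbf w>W)\le(6Y/W)^p$. This gives \eqref{ch2} for $Y>0$. For $Y\le0$, write $Y=T+y$ and note that $\ga|y|/W$ is bounded.
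\end{proof}

\begin{lemma}\label{low}
We have $\E|X_t|\le CT$. There is a constant $K_0$ such that $\P(|X_t|>K_0T/2)\le1/20$ and
\begin{equation}\label{lb}
\P(X_t>y)\ge\tfrac16\min\big(1,\Sigma(y+K_0T)\big)\quad(y\ge0),\qquad\Sigma(2K_0T)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Take $W=12t^\chi$. By \eqref{top}, \eqref{ch2} and \eqref{vol}, $\E[(X_t)_+;L_t>L^W_t]\le e^{o(\ga)}2^{-p}t^\chi\le T$. By \eqref{c1}, $\E(L^W_t-F(t))_+\le CT$. Thus $\E|X_t|=2\E(X_t)_+\le CT$, and we choose $K_0$ by Markov's inequality.

The set $\{(a,x,w):0<a<t,\ w>|x|^2/2u+G(a)+y+K_0T\}$ has intensity $\Sigma(y+K_0T)$. Choose a subset $B$ of intensity $m=\min(1,\Sigma(y+K_0T))$. With probability $me^{-m}$ it contains exactly one point $(a,x,w)$. The process $\cP\setminus B$ is independent of this point, and has the law of $\cP$ conditioned on an event of probability at least $1/e$. So $\Xi^\infty(a,x)$, computed in $\cP\setminus B$, is less than $-K_0T$ with probability at most $e/10$. Otherwise $X_t>y$. This proves the first bound in \eqref{lb}. The second follows with $y=K_0T$.
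\end{proof}

\subsection{Step 2: a moment beyond the truncation rate}
The loss $e^{o(\ga)}$ in Lemma \ref{cher} is too large for nearly balanced splits. We shall remove it by using that the largest weight of a half is markedly smaller than that of the whole.

\begin{lemma}\label{super}
There is $\eta_0>0$ such that, for all $t$ and $V\ge\frac54\frac\ga pg(t)$,
\[
\E\exp\big((1+\eta_0)\ga(L^V_t-F(t))/V\big)\le C .
\]
\end{lemma}

\begin{proof}
Let $W=0.9V\ge\frac98\frac\ga pg$. If $\eta_0\le1/20$, the same moment of $L^W_t-F(t)$ is bounded, by \eqref{c1} with the parameter $0.95$. It remains to bound $P(y)=\P(L^V_t>\max(F(t)+y,L^W_t))$ for $y\ge0$. Apply \eqref{top} and \eqref{ch1} with $Y_a=G(a)+2K_0T$:
\[
P(y)\le e^{o(\ga)-\theta\ga y/V}\int_0^t\sigma_a(Y_a)\,\P(\Gamma_p<\ga Y_a/W)\,da .
\]
Where $Y_a\le\frac{17}{16}g$, the probability is at most $\P(\Gamma_p<\frac{17}{18}p)\le e^{-c\ga}$, and $\int\sigma_a(Y_a)da\le1$ by \eqref{lb}. The other values of $a$ contribute at most $e^{-c\ga}$, by \eqref{vol}. So $P(y)\le e^{-c\ga-\theta\ga y/V}$.

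On the other hand, \eqref{c2} at level $V/12$ gives $P(y)\le e^{C\ga-6\ga y/V}$. Take the geometric mean of these bounds with weights $1-\lambda$ and $\lambda$, for a small constant $\lambda\le1/20$. We obtain $P(y)\le e^{-(1+4\lambda)\ga y/V}$, and $\eta_0=\lambda$ is suitable.
\end{proof}

\subsection{Step 3: the recursion}
We measure the distance from the scale invariant solution by
\[
\Phi(t)=1+\mu t-At^\chi-F(t).
\]
With $H(a,b)=A(a^\chi+b^\chi-t^\chi)-u^\chi$, we have
\begin{equation}\label{GPhi}
G(a)-u^\chi=\Phi(a)+\Phi(b)+H(a,b)-\Phi(t).
\end{equation}

The function $H$ vanishes for $a=b$ and is positive otherwise. Indeed, with $q=a/b\ge1$,
\[
\frac{a^\chi+b^\chi-t^\chi}{u^\chi}=(1+q)^\chi+(1+q^{-1})^\chi-(2+q+q^{-1})^\chi .
\]
This equals $1/A$ at $q=1$. Its derivative has the sign of $q^{1+\chi}-1-(q-1)(1+q)^\chi$. That quantity is positive for $q>1$, by concavity of $x^\chi$ between $1$ and $1+q$. As $H$ is smooth, symmetric and homogeneous, we also have
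\begin{equation}\label{H}
H(a,b)\le Ct^{\chi-2}(a-b)^2\qquad\text{for }a\in[t/3,2t/3].
\end{equation}

Put $\chi'=(1+\chi)/2$ and $t_*=10^{1/\chi}$. Fix $\rho\in(0,1/100]$ such that $2(\frac12-10\rho)^{\chi'}>1$.

\begin{proposition}\label{rec}
There are constants $K,c_1,\gd>0$ such that the following hold for all $t>0$.

\textup{(P1)} $-At^\chi\le\Phi(t)-1\le Kt^\chi$, and $\Phi(t+s)\le\Phi(t)+Ks^\chi$ for $s>0$.

\textup{(P2)} Let $a_1,\dots,a_N\in[t/3,2t/3]$ be at mutual distances at least $\gep t$, and $b_i=t-a_i$. Then
\[
\Phi((1+\gep)t)\le\max_i\{\Phi(a_i)+\Phi(b_i)+H(a_i,b_i)\}+\big(K-\tfrac15\log N\big)T(t).
\]

\textup{(P3)} $\Phi(t)\ge-KT(t)$.

\textup{(P4)} At least one of the following holds:
\begin{itemize}
\item[(i)] $t\le t_*$ and $F(t)\le KT(t)$;
\item[(ii)] $\Phi(t)\ge\Phi(a)+\Phi(b)+c_1t^\chi$ for some $a+b=t$ with $a,b\ge\gd t$;
\item[(iii)] for some $a+b=t$ with $0\le a-b\le\rho t$,
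\[
\Phi(t)\ge\Phi(a)+\Phi(b)-KT(t)\log\Big(2+\frac{a-b}{\gep t}\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Each statement remains true when $K$ is increased. (P1) follows from Proposition \ref{mean} and superadditivity.

\smallskip
(P2). Use $\Sigma(2K_0T)\le1$ for the length $t'=(1+\gep)t$. The set $\bigcup_i[a_i,a_i+\gep t]$ has measure $N\gep t$, so it contains some $a$ with $\sigma_a(G(a)+2K_0T(t'))\le1/(N\gep t)$. Since $2t/9\le u\le t$, this gives
\[
G(a)+2K_0T(t')\ge u^\chi N^{1/p}\ge u^\chi+\tfrac15T(t)\log N .
\]
By (P1), $\Phi(a)+\Phi(t'-a)+H(a,t'-a)$ exceeds its value at $(a_i,b_i)$ by at most $CT(t)$. We conclude by \eqref{GPhi}.

\smallskip
(P3). By (P2) with $N=1$, $\Phi(2(1+\gep)t)\le2\Phi(t)+CT(t)$. Also $2(2+2\gep)^{-\chi}\ge1+c$. If $\Phi/T$ were below a large negative constant at some $t$, iteration would drive it to $-\infty$. This contradicts $\Phi/T\ge-Ap$.

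\smallskip
(P4). Suppose that (i)--(iii) all fail. We show that $\P(X_t>-K_0T)<1/2$, in contradiction with Lemma \ref{low}. Let $W=\gd_1t^\chi$, where $\gd_1\le1/10$ is a small constant.

\emph{Paths with weights at most $W$.} If $t\le t_*$, then $L_t^W=0<F(t)-K_0T$. Let $t>t_*$. Since $\Sigma(2K_0T)\le1$, some $a\in[t/3,2t/3]$ has $G(a)+2K_0T\ge u^\chi\ge\frac29t^\chi$. By Proposition \ref{mean},
\[
F(t)\ge F^W(t)-f^W(a)-f^W(b)+\tfrac29t^\chi-1-2K_0T\ge F^W(t)+\tfrac1{10}t^\chi,
\]
provided that $\gd_1$ is small and then $d$ is large. So $\P(L^W_t>F(t)-K_0T)=o(1)$ by \eqref{c1}.

By \eqref{top}, it remains to bound the integral of $N_a(G(a)-K_0T,(W,\infty))$. We split it into three terms.

\emph{Term 1: $\min(a,b)<\gd t$.} Choose $\gd$ such that $6\gd^\chi\le\gd_1/2$. The contribution is $o(1)$, by \eqref{ch2} and \eqref{vol}.

\emph{Term 2: $\min(a,b)\ge\gd t$ and $|a-b|>\rho t$.} Choose $c_1$ such that $H\ge2c_1t^\chi$ in this range. Since (ii) fails, $G(a)\ge u^\chi+c_1t^\chi$. The contribution is $o(1)$, by \eqref{ch2}.

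\emph{Term 3: $|a-b|\le\rho t$.} Since (iii) fails, for large $K$ we have
\[
G(a)-K_0T\ge Y_a:=u^\chi+\tfrac K2T\log(2+|a-b|/\gep t).
\]
Note that $Y_a=(1+o(1))u^\chi$. Let $W_\pm=(1+\eta_0)^{\pm1/2}\frac\ga pu^\chi$. By \eqref{ch1} and the concentration of $\Gamma_p$, the weights outside $[W_-,W_+]$ contribute $o(1)$ in total. For the other weights, write $\Xi=\Xi^{W_+}(a,x)$ and use
\[
\max(W_-,r-\Xi)^{-\ga}\le r^{-\ga}e^{\ga\Xi_+/W_-},\qquad r=Y_a+|x|^2/2u .
\]
Since $u\ge1.98\max(a,b)/4$, we have $W_+\ge\frac54\frac\ga pg(\max(a,b))$. So Lemma \ref{super} applies to both halves, and $\E e^{\ga\Xi_+/W_-}\le C$. By \eqref{sigma},
\[
N_a(Y_a,[W_-,W_+])\le C\sigma_a(Y_a)\le\frac C{\gep t}\Big(2+\frac{|a-b|}{\gep t}\Big)^{-K/4},
\]
where $C$ does not depend on $K$. The integral over $a$ is less than $1/4$ when $K$ is large.
\end{proof}

\section{Persistence of the preferred lengths}\label{s5}

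Put $c_0=c_1/4$. By (P3), alternative (ii) implies
\begin{equation}\label{ii}
\Phi(t)\ge2c_0t^\chi .
\end{equation}
Define $\psi(x,\ell)=(x^\chi-(\ell x)^{\chi/2})_+$. This function is non-decreasing in $x$ and non-increasing in $\ell$. For $x\ge x'$, we have $\psi(x+x',\ell)-\psi(x,\ell)\le(2^\chi-1)x'^\chi$, and hence
\begin{equation}\label{psi}
\psi(x,\ell)+\psi(x',\ell)\ge\psi(x+x',\ell)-C\ell^\chi .
\end{equation}

\begin{proposition}\label{barrier}
There is a constant $D$ with the following property. For every small enough $\zeta>0$ and all $d\ge d_0(\zeta)$, there are $k_0$ and intervals $I_k=[l_k,r_k]$, $k\ge0$, satisfying
\begin{equation}\label{I}
\zeta\le\log\frac{r_k}{l_k}\le3\zeta,\qquad\Big|\log\frac{l_{k+1}}{2l_k}\Big|\le D\gep,\qquad\Big|\log\frac{r_{k+1}}{2r_k}\Big|\le D\gep,
\end{equation}
such that, with $\cI=\bigcup_kI_k$, for all $t\ge l_{k_0}$,
\begin{equation}\label{B}
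\Phi(t)\ge c_0\,\psi(\dist(t,\cI),\gep t)-KT(t).
\end{equation}
\end{proposition}

We construct the intervals one at a time. For $t\le1.4r_k$, $\dist(t,\cI)$ depends only on $I_0,\dots,I_k$. No constant below depends on $\zeta$ unless we say so.

\subsection{Step 1: the first scales}
The function $(At^\chi-1)/t$ has a unique maximizer $s_*$ and a maximum $\mu_*$. So $\Phi_*(t)=1+\mu_*t-At^\chi$ is non-negative and vanishes only at $s_*$. From (P3) at $s_*$ and $F\ge0$ we get $\mu\ge\mu_*-o(1)$. Let
\[
\Omega=\bigcup_{k\ge0}2^ks_*[e^{-\zeta/4},e^{\zeta/4}],\qquad x(t)=\dist(t,\Omega),\qquad\varphi(x)=\min(c'x^{\chi'},2c_0x^\chi).
\]
We claim that, for a small $c'=c'(\zeta)$ and uniformly on bounded sets of $t$,
\begin{equation}\label{init}
\Phi(t)\ge\varphi(x(t))-o(1).
\end{equation}

For $t\le t_0:=(2A)^{-1/\chi}$ we have $\Phi(t)\ge1/2$. Choose $c'$ such that $\varphi(x(t))\le\min(\frac12,2c_0t_0^\chi,\Phi_*(t))$ for all $t\le\max(t_*,s_*)$. Then \eqref{init} holds for $t\le t_0$. It holds in case (i) of (P4), where $\Phi\ge\Phi_*-o(1)$. It holds in case (ii), by \eqref{ii}.

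In case (iii) we have $\Phi(t)\ge\Phi(a)+\Phi(b)-o(1)$ with $a,b\le0.51t$. By a finite induction, it is enough to check that $\varphi(x(a))+\varphi(x(b))\ge\varphi(x(t))$.

Suppose that $x(t)\ge t/20$. Since $2\Omega\subset\Omega$, both $x(a)$ and $x(b)$ are at least $(\frac12-10\rho)x(t)$. We conclude from $\varphi(\lambda x)\ge\lambda^{\chi'}\varphi(x)$, valid for $\lambda\le1$, and the choice of $\rho$.

Otherwise $t$ is within $t/20$ of the $k$-th interval of $\Omega$. If $k=0$, then $x(a)\ge x(t)$. If $k\ge1$, both $a$ and $b$ are closest to the $(k-1)$-th interval. Then $x(t)\le x(a)+x(b)$, and $\varphi$ is subadditive. This proves \eqref{init}.

For $x$ large, depending on $\zeta$, we have $\varphi(x)=2c_0x^\chi$. Take $k_0=k_0(\zeta)$ large and put $I_k=2^ks_*[e^{-\zeta/2},e^{\zeta/2}]$ for $k\le k_0+2$, with $l_{k_0}>t_*$. Then \eqref{B} holds on $[l_{k_0},1.4r_{k_0+2}]$. Indeed, on $\cI$ it is (P3). Off $\cI$, the distance $x(t)\ge\dist(t,\cI)$ is large, and we use \eqref{init}.

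\subsection{Step 2: from one scale to the next}
Suppose that $k\ge k_0+2$, that $I_0,\dots,I_k$ satisfy \eqref{I}, and that \eqref{B} holds on $[l_{k_0},1.4r_k]$. Put $\ell=\gep r_k$. Given constants $Z$ and $M$, call an endpoint of $I_k$ \emph{active} if there is an $s$ within $Z\ell$ of it with $\Phi(s)\le M\ell^\chi$.

\begin{lemma}\label{step}
There are constants $D,Z,M$ with the following property. Let $I_{k+1}$ be obtained from $2I_k$ by multiplying each endpoint by $e^{D\gep}$ or $e^{-D\gep}$, in such a way that an active endpoint moves outwards. Then \eqref{B} holds on $[l_{k_0},1.4r_{k+1}]$.
\end{lemma}

\begin{lemma}\label{exch}
If $\zeta$ is small enough and $k-k_0\ge\log_2(1/\gep)$, then the two endpoints of $I_k$ are not both active.
\end{lemma}

These lemmas imply Proposition \ref{barrier}. While $\log(r_k/l_k)\le2\zeta$, we move both endpoints outwards. This lasts at least $\zeta/2D\gep\ge\log_2(1/\gep)$ steps. Afterwards, we move an inactive endpoint inwards and the other one outwards. This leaves $r_k/l_k$ unchanged.

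\begin{proof}[Proof of Lemma \ref{step}]
Let $1.4r_k<t\le1.4r_{k+1}$ and $x=\dist(t,\cI)$. By \eqref{ii} we may assume that (iii) holds. As $a,b\le0.51t$, we may assume \eqref{B} for $a$ and $b$: treat first $t\le2r_k$, and then the rest.

If $x\ge t/20$, then $a$ and $b$ are at distance at least $(\frac12-10\rho)x-o(1)t$ from $\cI$. Hence $\Phi(t)\ge2c_0(\frac12-10\rho)^\chi x^\chi-o(1)t^\chi\ge c_0x^\chi$.

Otherwise $t$ is close to $I_{k+1}$, and $a,b$ are closest to $I_k$. If $t\in I_{k+1}$ we use (P3). We treat $t>r_{k+1}$; the case $t<l_{k+1}$ is symmetric, with $a$ and $b$ exchanged. Define $y$ by
\[
(a-r_k)_++(b-r_k)_+=y\gep t .
\]
Then $-2D\gep t\le t-2r_k\le y\gep t$, and $a-b=2(a-r_k)+(2r_k-t)\le(2y+2D)\gep t$. We combine (iii), \eqref{B} and \eqref{psi}, using $\gep a,\gep b\le0.51\gep t$ and $0.51^{\chi/2}\le0.85$:
\begin{equation}\label{star}
\Phi(t)/T(t)\ge c_0\big(y^\chi-0.85y^{\chi/2}\big)-C-K\log(2+2y+2D).
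\end{equation}
Here $C$ does not depend on $D$.

If the right endpoint moves outwards, then $y\ge D/2$ and $x\le y\gep t$. Fix $D$ so large that \eqref{star} is at least $c_0\psi(y,1)$ for all $y\ge D/2$. This gives \eqref{B}.

If it moves inwards, then $x\le(y+2D)\gep t$. There is $D_1$ such that \eqref{star} is at least $c_0\psi(y+2D,1)$ for all $y\ge D_1$. If $y<D_1$, then $|a-r_k|\le Z\ell$ with $Z=3(D+D_1)$. The endpoint is inactive, so $\Phi(a)>M\ell^\chi\ge MT(t)/3$. By (iii) and (P3),
\[
\Phi(t)/T(t)\ge M/3-K-K\log(2+2D_1+2D).
\]
This is at least $c_0\psi(D_1+2D,1)$ when $M$ is large.
\end{proof}

\subsection{Step 3: proof of Lemma \ref{exch}}
Suppose that $|s-r_k|\le Z\ell$, $|s'-l_k|\le Z\ell$ and $\Phi(s),\Phi(s')\le M\ell^\chi$. We cut $s$ and $s'$ into blocks of geometrically decreasing lengths. Exchanging small blocks between them will produce so many good splits that (P2) contradicts (P3).

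\subsubsection{Cutting into blocks}
Consider the indices $j\ge0$ with $2^{-j}r_k\ge\ell/\zeta$. We claim that there are $s_0=s$ and $s_{j-1}=s_j+b_j$ such that
\begin{equation}\label{blocks}
0\le s_j-2^{-j}s\le C\ell,\qquad\Phi(s_j)+\sum_{i\le j}\Phi(b_i)\le C\ell^\chi .
\end{equation}

Assume this up to $j-1$. Since $\sum_iT(b_i)\le C\ell^\chi$, (P3) gives $\Phi(s_{j-1})\le C\ell^\chi$. But $s_{j-1}\ge\ell/\zeta$, so \eqref{ii} fails at $s_{j-1}$ when $\zeta$ is small. Also $s_{j-1}\ge l_{k_0}>t_*$. Thus (iii) holds, and we let $s_j\ge b_j$ be the two parts.

Put $y_i=(s_i-2^{-i}s)/\ell\ge0$ and $R=\max_{i\le j}y_i$. We have $s_i-b_i\le2y_i\ell$. For small $\zeta$, $s_{i-1}$ is within a factor $2$ of $2^{1-i}r_k$. So the error in (iii) at step $i$ is at most $C2^{-i\chi}\ell^\chi\log(2+2^iR)$. Summing, for each $i\le j$,
\begin{equation}\label{boot}
\Phi(s_i)+\sum_{i'\le i}\Phi(b_{i'})\le C\ell^\chi\log(2+R).
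\end{equation}
The interval closest to $s_i$ is $I_{k-i}$, and $r_{k-i}\le2^{-i}r_k+D\ell$ by \eqref{I}. Hence $\dist(s_i,\cI)\ge(y_i-C)\ell$. Now \eqref{B}, (P3) and \eqref{boot} give $c_0\psi((R-C)_+,1)\le C\log(2+R)$, and so $R\le C$. The constants in this argument do not depend on $j$, nor on the constant in the induction hypothesis. This proves \eqref{blocks}.

Following the smaller part at each step, we decompose $s'$ in the same way, with blocks $b_j'$. By \eqref{blocks} and (P3), for $j$ in the above range,
\begin{gather*}
b_j=2^{-j}s+O(\ell),\qquad b'_j=2^{-j}s'+O(\ell),\\
|\Phi(s_j)|+\sum_{i\le j}\big(|\Phi(b_i)|+|\Phi(b'_i)|\big)\le C\ell^\chi .
\end{gather*}

\subsubsection{Exchanging blocks}
We have $\zeta r_k/2\le s-s'\le4\zeta r_k$. Let $N$ be the largest integer with $2^{-N}\zeta r_k\ge C_1\ell$. The constant $C_1\ge1$ is chosen so that $q_j:=b_j-b'_j\ge3\ell$ for all $j\le N$.

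Fix a large integer $J$. For large $d$ we have $N\ge J$, and $q_j\le C2^J\ell$ for $j\in\mathcal J=\{N-J+1,\dots,N\}$. For $B\subset\mathcal J$, let $\tilde b_j=b'_j$ if $j\in B$ and $\tilde b_j=b_j$ otherwise. Put
\[
s_B=s-\sum_{j\in B}q_j,\qquad v_N=s_N,\qquad v_{j-1}=(1+\gep)(v_j+\tilde b_j).
\]
Then $0\le v_0-s_B\le3\ell$. Both $v_j$ and $\tilde b_j$ equal $2^{-j}s+O(2^J\ell)$, and $2^{-j}r_k\ge\ell/\zeta$. If $\zeta$ is small enough, depending on $J$, then \eqref{H} gives
\[
\sum_{j\le N}H(v_j,\tilde b_j)\le C4^J\zeta^{2-\chi}\ell^\chi\le\ell^\chi .
\]
Apply (P2) with a single split at each $j$, and then (P1). We obtain
\begin{equation}\label{sB}
\Phi(s_B+3\ell)\le C\ell^\chi,\qquad\text{with $C$ independent of $J$.}
\end{equation}

The length $t=s_B+s_{\mathcal J\setminus B}+6\ell$ does not depend on $B$, and $\ell\le\gep t\le3\ell$. Let $B$ run through an increasing chain of $J$ subsets. This gives $J$ splits of $t$ at mutual distances at least $3\ell$. Each has $H\le\ell^\chi$, and both of its parts satisfy \eqref{sB}. By (P2),
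\[
\Phi((1+\gep)t)\le\big(C-\tfrac15\log J\big)T(t).
\]
For large $J$ this contradicts (P3). We fix such a $J$ first, then $\zeta$, then $d$. \qed

\section{Oscillations: proof of Theorems \ref{thm1} and \ref{thm2}}\label{s6}

\subsection{Oscillation of the mean}
Let $\phi_*$ and $\phi^*$ be the lower and upper limits of $\Phi(t)/t^\chi$ as $t\to\infty$. They are bounded, by (P1). Proposition \ref{barrier} at $t=1.4r_k$ gives $\phi^*\ge c$.

Suppose that $\phi_*>0$, and apply (P4) along a sequence realizing $\phi_*$. Case (ii) would give $\phi_*\ge\phi_*+c_1$. In case (iii), $a^\chi+b^\chi\ge(1+c)t^\chi$, so $c\phi_*\le o(1)$. Thus
\begin{equation}\label{phi}
\phi_*\le o(1),\qquad\phi^*\ge c .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\eta'\in(0,c_0)$. For large $d$, every interval $[s,2.1s]$ with $s>t_*$ contains a $t$ with $\Phi(t)\le\eta't^\chi$. Indeed, suppose that $\Phi(t)>\eta't^\chi$ on $[s,2.1s]$, and let $t\in(2.1s,4s]$. In case (ii) of (P4), the same bound at $t$ follows from \eqref{ii}. In case (iii) we have $a,b\in[s,2.1s]$, so $\Phi(t)\ge((1+c)\eta'-o(1))t^\chi>\eta't^\chi$. Iterating, we get $\phi_*\ge\eta'$, which contradicts \eqref{phi}.

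For large $k$, choose such a point $t_k$ in $[l_k/1.45,\,1.45\,l_k]$. By \eqref{B}, $\dist(t_k,I_k)\le C\eta'^{1/\chi}t_k$. Take $\eta'$ and $\zeta$ small and discard the first terms of the sequence. The theorem then follows from \eqref{I}, \eqref{B} and (P3).
\end{proof}

\subsection{Oscillation of the law}
We now prove Theorem \ref{thm1}. The bound on $F$ is Proposition \ref{mean}, and $\E|X_t|\le Ct^\chi$ is in Lemma \ref{low}. For $t\ge1$ and a fixed $z>0$, put
\[
R_t(z)=\P(X_t>zg)^{-1/p}.
\]

\subsubsection{The upper tail}
We have $G\le C_2g$ for a constant $C_2$. The range $|a-t/2|\le\gep t$ therefore gives $\Sigma(zg)\ge e^{-o(\ga)}(C_2+z)^{-p}$.

By \eqref{lb}, $\P(X_t>zg)\ge e^{-o(\ga)}\Sigma(zg)$. Conversely, with $W=\gd't^\chi$, the bounds \eqref{c1}, \eqref{top} and \eqref{ch2} give
\[
\P(X_t>zg)\le e^{o(\ga)-\ga z/8\gd'}+e^{o(\ga)}\Sigma(zg).
\]
The first term is negligible when $\gd'$ is a small constant. Thus
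\begin{equation}\label{R}
R_t(z)=(1+o(1))\,\Sigma(zg)^{-1/p}\le C_2+z+o(1).
\end{equation}
In particular, $\E|X_t|\ge c(d)t^\chi$, which completes (i). Also, every limit point of the tight family $X_t/g$ is unbounded above, and so is non-degenerate.

For fixed $\gamma\in(0,1]$ we have
\begin{equation}\label{gam}
\int_{\{u^\chi\le\gamma g\}}\sigma_a(G(a)+zg)\,da\le e^{o(\ga)}(1+z/\gamma)^{-p}.
\end{equation}
To see this, use $\Sigma(2K_0T)\le1$ where $G(a)+2K_0T\le\gamma g$, and \eqref{vol} elsewhere. With $\gamma=1$ this gives
\begin{equation}\label{Rlow}
R_t(z)\ge1+z-o(1).
\end{equation}

\subsubsection{Lengths of the first kind}
By \eqref{phi}, there are arbitrarily large $m$ with $\Phi(m)\le o(1)m^\chi$. Let $t\in[2(1+\gep)m,\,2(1+2\gep)m]$. If $|a-t/2|\le\gep m$, then $a,b\in[m,(1+3\gep)m]$. So $G(a)\le(1+o(1))g$, by \eqref{GPhi}, (P1) and (P3). By \eqref{R} and \eqref{Rlow},
\begin{equation}\label{kind1}
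R_t(z)=1+z+o(1).
\end{equation}

\subsubsection{Lengths of the second kind}
Let $m\to\infty$ along a sequence realizing $\phi^*$, and let $\varsigma>0$ be a small constant. Let $t\in[2(1-2\varsigma)m,\,2(1-\varsigma)m]$. If $|a-t/2|\le\varsigma t/2$, then $a,b\in[(1-3\varsigma)m,m]$. By \eqref{GPhi} and (P1), for large $m$,
\[
G(a)-u^\chi\ge2\Phi(m)-2K(3\varsigma m)^\chi-\Phi(t)\ge\big(\tfrac12(2-2^\chi)\phi^*-2K(3\varsigma)^\chi\big)m^\chi\ge cg .
\]
These values of $a$ contribute at most $e^{o(\ga)}(2+c)^{-p}$ to $\Sigma(g)$. For the others, use \eqref{gam} with $\gamma=(1-\varsigma^2)^\chi$. So there is a constant $c_2>0$ such that
\begin{equation}\label{kind2}
R_t(1)\ge2+2c_2 .
\end{equation}

\subsubsection{Conclusion}
A sequence $t_n\to\infty$ with $t_{n+1}/t_n\to1$ contains infinitely many lengths of each kind. Let $X$ and $X'$ be limit points of $X_{t_n}/g(t_n)$ along the first and the second kind. Suppose that some normalization of $L_{t_n}$ has a non-degenerate limit. By the convergence of types theorem, $X'$ has the law of $\lambda X+\lambda'$ for some $\lambda>0$. Lemma \ref{low} gives $|\lambda'|\le C(1+\lambda)/p$.

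By \eqref{kind1} and \eqref{kind2}, $\P(X\ge1+c_2)>\P(X'>1)$. Hence $\lambda(1+c_2)+\lambda'\le1$.

Fix $z$ such that $z/(z+C_2)>1/(1+c_2)$. By \eqref{R} and \eqref{Rlow}, $\P(X'\ge z)>\P(X>z+C_2)$. Hence $\lambda(z+C_2)+\lambda'\ge z$.

For large $d$ these two inequalities are incompatible. \qed

\section{The lattice polymer: proof of Theorem \ref{thm3}}\label{s7}

Here $d$ is large and fixed, constants may depend on it, and $n\to\infty$. We say that a quantity is \emph{polylog} if it is at most a fixed power of $\log n$. Write $\gb=\gb_n$ and $\lambda=\frac d2\log n$, and define $t=t_n$ by
\[
\kappa=\tfrac12(n/t)^{1+d/2}(\lambda/d)^{d/2}(\gb/\lambda)^\ga .
\]
Then $\lambda t^\chi$ is a constant multiple of $E_n$. So $t\to\infty$ and $t^{1-\chi}\le C(\log n)^{(1-\chi)/\chi}$. We construct a coupling such that, for a deterministic $m_n$,
\begin{equation}\label{goal}
\log\bZ_{n,\gb}=(n-1)m_n+\lambda L_t+o_\P(\lambda t^\chi).
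\end{equation}
If $\gb_{n+2}/\gb_n\to1$, then $t_{n+2}/t_n\to1$. So the theorem follows from \eqref{goal} and Section \ref{s6}.

\subsection{Step 1: the small weights}
Call a site \emph{large} if $\gb\omega_{i,x}>1$. At the large sites, replace $\omega$ by independent variables with the law of $\omega$ given $\gb\omega\le1$. The resulting field $\tilde\omega$ is i.i.d., and it is independent of the large sites and their weights. Put $m_n=\log\E e^{\gb\tilde\omega}$. For a set $\Delta$ of large sites, put
\[
\Pi(\Delta)=\exp\Big(\gb\sum_\Delta\omega\Big)\,\bP(\Delta\subset S\mid S_n=0).
\]
Averaging over $\tilde\omega$ and using Markov's inequality, we get
\begin{equation}\label{up}
\log\bZ_{n,\gb}\le(n-1)m_n+\log\sum_\Delta\Pi(\Delta)+O_\P(1).
\end{equation}

Conversely, let $\Delta$ be a function of the large sites and their weights. Suppose that the event $\mathcal B=\{\Delta\subset S,\ S_n=0\}$ has $-\log\bP(\mathcal B)$ polylog. The variable $\bE[\exp(\gb\sum_i\tilde\omega_{i,S_i}-(n-1)m_n)\mid\mathcal B]$ has mean $1$ with respect to $\tilde\omega$.

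Let $\mathcal O$ be the number of meetings of two independent walks. It has an exponential moment, since $d\ge3$. As $\E\omega^2<\infty$, the second moment of the above variable is at most
\[
\bE^{\otimes2}[e^{C\gb^2\mathcal O}\mid\mathcal B\times\mathcal B]\le\big(\bP(\mathcal B)^{-2}\,\bE^{\otimes2}e^{c\mathcal O}\big)^{C\gb^2/c}.
\]
This tends to $1$, because $\gb\le n^{-c}$. Hence
\begin{equation}\label{down}
\log\bZ_{n,\gb}\ge(n-1)m_n+\log\Pi(\Delta)-|\Delta|-o_\P(1).
\end{equation}

\subsection{Step 2: reduction of the set of trajectories}
Let $Y_R$ be the sum of $e^{\gb\sum_\Delta\omega}\bP(\Delta\subset S)$ over the sets $\Delta$ with $R\sqrt n\le\max_\Delta|x|<2R\sqrt n$. Let $\mathcal G_R$ be the event that $\gb\omega_{i,x}\le R$ for all $i<n$ and $|x|<2R\sqrt n$. Then $\P(\mathcal G_R^c)\le CE_n^pR^{d-\ga}$.

We have $\bP(\Delta\subset S)\le e^{-\ent(\Delta)}$, where the entropy is now computed without a final segment, and $\ent(\Delta)\ge R^2/2$. Use the subadditivity of $y\mapsto y^{1/R}$, and keep half of the entropy to sum over the positions:
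\[
\E[Y_R^{1/R};\mathcal G_R]\le e^{-R/4}\sum_{k}\frac{(CE_n^pR^{d/2})^k}{k^{kd/2}\,k!}\le\exp\Big(-\frac R4+CE_n^{1/\chi}R^{d/(d+2)}\Big).
\]
Let $R_n$ be a large enough power of $\log n$. With probability tending to $1$, we have $Y_R\le e^{-R^2/10}$ for all $R=2^jR_n$, $j\ge0$. Since $\bP(S_n=0)\ge cn^{-d/2}$ and $\Pi(\emptyset)=1$, we may restrict the sum in \eqref{up} to the box $\{|x|<R_n\sqrt n\}$.

\subsection{Step 3: comparison with the Poisson problem}
Extend $\cP$ to all weights $w>0$, and rescale by
\[
(i,x,\omega)\mapsto\big(ti/n,\ x\sqrt{dt/n\lambda},\ \gb\omega/\lambda\big).
\]
To each site accessible to the walk, attach the cell $[i-1,i+1)\times(x+[-\frac12,\frac12)^d)$. These cells tile the space. By the choice of $t$, the points of $\cP$ with $w>1/\lambda$ in a rescaled cell have mean number $\gb^\ga$, and their weights have the law of a rescaled large weight. So we can couple them with the large sites of the box, cell by cell, with probability tending to $1$.

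With probability tending to $1$, the number of large sites in the box is polylog. Moreover, their times differ from each other, and from $0$ and $n$, by at least $n/\text{polylog}$. For such increments, the local limit theorem \cite[\S2.3]{LL} gives
\[
\log\bP(S_i=x)=-\lambda-d|x|^2/2i+O(\log\log n).
\]
Hence, in the rescaled variables and uniformly in $\Delta$,
\[
\log\Pi(\Delta)=\lambda\Big(\sum_\Delta(w-1)-\ent(\Delta)\Big)+O(|\Delta|\log\log n).
\]

Let $L[r]=\sup_\Delta\{\sum_\Delta w-r(|\Delta|+\ent(\Delta))\}$, over the paths of $\cP$ from $(0,0)$ to $(t,0)$. Then $L[1]=L_t$, and $\E L[1/2]\le Ct$ by scaling. For $r\ge1$, a path with non-negative value has $\ent\le2L[1/2]=O_\P(t)$. So all such paths lie in the box, with probability tending to $1$.

The box contains at most $(\text{polylog})^k$ sets of $k$ large sites. Put $\eta_n=C\log\log n/\log n$ with $C$ large. Then \eqref{up} and \eqref{down} give
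\[
\lambda L[1+\eta_n]-O_\P(1)\le\log\bZ_{n,\gb}-(n-1)m_n\le\lambda L[1-\eta_n]+O_\P(1).
\]
The function $r\mapsto L[r]$ is convex, non-increasing and non-negative. Therefore
\[
L[1-\eta_n]-L[1+\eta_n]\le8\eta_nL[1/2]=O_\P(\eta_nt).
\]
Since $(1-\chi)/\chi<1$, we have $\eta_nt=o(t^\chi)$. This proves \eqref{goal}. \qed

\end{document}
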